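\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cX}{{\cal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\title{Metric Entropy of Arbitrary Homogeneous Spaces\\ of Compact Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the covering numbers of $M=G/H$, up to a factor $C^{\dim M}$ with $C$ universal, for every compact connected Lie group $G$, every closed subgroup $H$, every bi-invariant Finsler metric on $G$ and every radius. If $G$ is $U(n)$ or $SO(n)$ and the metric comes from a unitarily invariant norm, then $M$ has the entropy of a rectangular box, whose sides can be read off from the elements of $H$ close to the identity. This removes all the hypotheses from Szarek's theorems on the subject, settles the cases he left open, and shows exactly when $M$ has the entropy of a ball.
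\end{abstract}

\section{INTRODUCTION}

For a compact metric space $M$, let $N(M,\eps)$ be the least number of closed balls of radius $\eps$ needed to cover it. If $M$ is a ball of diameter $D$ in a normed space of dimension $d$, then comparing volumes gives
\begin{equation}\label{ball}
(cD/\eps)^d\le N(M,\eps)\le (CD/\eps)^d\qquad(0<\eps\le D)
\end{equation}
with numerical constants $c,C>0$. We ask what becomes of (\ref{ball}) when $M=G/H$ is a $d$-dimensional homogeneous space of $G=U(n)$ or $SO(n)$, metrized by the operator norm or by another unitarily invariant norm. The difficulty is to keep the constants independent of $n$, of $H$ and of the norm.

Szarek proved (\ref{ball}) for the groups themselves and for Grassmann manifolds \cite{Iowa}; see also \cite{Pajor}. In \cite{Sz} he studied connected subgroups $H$, in the operator norm, through two invariants. One is the norm $\kappa(M)$ of the orthogonal projection along the Lie algebra of $H$. The other, $\theta(M)$, measures how closely $H$ returns to the identity. Theorem 8 of \cite{Sz} gives the upper estimate in (\ref{ball}) if $\kappa(M)=1$, and the lower estimate $(c\,\theta(M)/\eps)^d$ for $\eps\le\theta(M)/4$, with $c$ depending on $\kappa(M)$. Theorem 11 there gives (\ref{ball}) if $\kappa(M)$, $1/\theta(M)$ and $1/D$ are bounded and $H$ satisfies one of three further conditions.

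Three cases are left open in \cite[\S5]{Sz}: the range $\theta(M)<\eps<D$, the upper estimate for bounded $\kappa(M)>1$, and unbounded $\kappa(M)$. A description valid for all $H$ is regarded there as probably out of reach. For other norms there is an additional obstacle, noted by Jung \cite{Jung}: the normalized Hilbert--Schmidt version of $\theta(M)$ is not bounded below even for the unitary groups of subalgebras.

Here we give such a description. Let $\theta_j$ be the least $t\le\pi$ for which $H$ contains exponentials of $j$ matrices of operator norm at most $t$ that are linearly independent modulo the Lie algebra of $H$; put $\theta_j=\pi$ if there is none. Thus $\theta_1=\theta(M)$. Our main result (Theorem 10) is that, unless $M$ is a circle or a point,
\begin{equation}\label{box}
c^d\prod_{j=1}^d\max\Big(1,\frac{\theta_jD}{\eps}\Big)\le N(M,\eps)\le C^d\prod_{j=1}^d\max\Big(1,\frac{\theta_jD}{\eps}\Big)
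\end{equation}
{\em for every closed subgroup $H$, every unitarily invariant norm and every $\eps>0$.} Moreover, $D$ is equivalent to the norm of an orthogonal projection of rank $\lceil d/n\rceil$, and at most $6\sqrt d$ of the $\theta_j$ are smaller than $1/4$.

So $\kappa(M)$ plays no role, and the upper estimate in (\ref{ball}) is always true. The lower one holds precisely when the geometric mean of the $\theta_j$ is bounded below. This is the case for all connected semisimple subgroups and for the unitary groups of all $*$-subalgebras, but not for all connected subgroups. We deduce (\ref{box}) from a formula valid for every compact connected Lie group and every bi-invariant Finsler metric (Theorem 8). No classification of subgroups is used.

Several of the tools are borrowed. For smooth, strongly convex norms, the volume monotonicity in Proposition 4 follows from the curvature computation of Xu and Deng \cite[Proposition 3.2]{XD} and Shen's comparison theorem \cite{Shen}. We prove it directly, from a Jacobian formula that is needed anyway. The counting of preimages in Proposition 9 adapts an argument of Cheeger, Gromov and Taylor \cite[\S4]{CGT}. Lemma 7 rests on Frobenius' proof of Jordan's theorem. That proof was used by Freedman, Kitaev and Lurie \cite{FKL} to bound the diameter of $G/H$ from below in the operator norm of the adjoint representation, and Jordan's theorem was applied to the entropy of finite subgroups in \cite{BP}.

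Section 2 fixes the notation and collects standard facts. Section 3 contains the Finsler geometry and the upper estimate. In section 4 we attach a lattice to $H$ and prove the general formula. Section 5 derives (\ref{box}), and section 6 treats special cases and examples.

\section{NOTATION AND PRELIMINARIES}

Until section 5, $G$ is any compact connected Lie group, with identity $I$. Its Lie algebra $\cG$ carries a fixed $\Ad$-invariant inner product $\langle\cdot,\cdot\rangle$. Let $H$ be a closed subgroup with Lie algebra $\cH$, let $\cX=\cH^\perp$, and let $P:\cG\to\cX$ be the orthogonal projection. We write $q:G\to M=G/H$ for the quotient map and $o=q(I)$, and assume $d=\dim M\ge1$.

Each $g\in G$ identifies $T_{q(g)}M$ with $\cX$. In this {\em frame} $g$, the velocity of $q\circ\gamma$ at a time when $\gamma=g$ is $P(\gamma^{-1}\gamma')$. Lebesgue measure on $\cX$ and the corresponding invariant measure on $M$ are both denoted by $\vol$. The letters $c,C$ stand for positive universal constants, and $a\approx b$ means $C^{-d}b\le a\le C^db$.

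An {\em invariant body} is the unit ball $B$ of an $\Ad$-invariant norm $\|\cdot\|$ on $\cG$. The length $\int\|\gamma^{-1}\gamma'\|$ of Lipschitz curves defines a bi-invariant metric $\rho$ on $G$. We give $M$ the quotient metric $\rho_M$, and $D$ is its diameter. The quotient norm on $\cX$ is $\|v\|_\cX=\min_{h\in\cH}\|v-h\|$, and its unit ball is $PB$. We put
$$V(B)=\vol q(\exp B),$$
and write $|x|_{\ad}$ for the largest modulus of an eigenvalue of $\ad x$.

The left-trivialized derivative of $\exp$ at $x$ is $E(x)=\int_0^1e^{-s\ad x}ds$, an average of isometries. Hence
\begin{equation}\label{lip}
\rho(e^x,e^y)\le\|x-y\|,\qquad \rho_M(o,q(e^y))\le\|Py\|_\cX ,
\end{equation}
where the second inequality follows from the first with $x\in\cH$.

Call the norm {\em regular} if $F=\frac12\|\cdot\|^2$ is smooth away from $0$ with positive definite Hessian. Every invariant norm is the increasing limit of the regular invariant norms $(\int_{B^\circ}\langle x,y\rangle^{2j}dy)^{1/2j}$, where $dy$ is normalized Lebesgue measure on the polar body. Their unit balls $B_j$ decrease to $B$, so $V(B_j)\to V(B)$ by compactness.

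The first lemma is known; see \cite[Proposition 6]{Sz} and \cite{LM}.

\head{Lemma 1.} {\em For a regular norm, every shortest curve in $G$ of constant speed has the form $ue^{sx}$. For any invariant norm, the ball of radius $\eps$ about $o$ in $M$ is $q(\exp\eps B)$.}

\head{Proof.} Let $\gamma:[0,1]\to G$ and $y:[0,1]\to\cG$ be Lipschitz, and put $x=\gamma^{-1}\gamma'$. After applying $\Ad e^{\eta y}$, the left-trivialized velocity of $\gamma e^{\eta y}$ becomes
\begin{equation}\label{var}
x+\int_0^\eta e^{a\ad y}y'\,da=x+\eta y'+\frac{\eta^2}2[y,y']+O(\eta^3).
\end{equation}
A shortest curve of constant speed minimizes the energy $\int F(x)$. So $\int\langle\nabla F(x),y'\rangle=0$ whenever $y(0)=y(1)=0$. Thus $\nabla F(x)$ is constant, and so is $x$.

Shortest curves exist by compactness, hence $\rho(I,u)=\min\{\|x\|:e^x=u\}$. This formula passes to arbitrary invariant norms by approximation and gives the second assertion. $\Box$

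\head{Lemma 2.} {\em For every invariant body, $\exp B=\exp\{x\in B:|x|_{\ad}\le2\pi\}$.}

\head{Proof.} Among the logarithms in $B$ of a given element, let $x$ have the least Euclidean norm. Place $x$ in a Cartan subalgebra. If $|x|_{\ad}>2\pi$, there is a real root $\alpha$ with $\alpha(x)>2\pi$. Its coroot satisfies $\exp(2\pi\alpha^\vee)=I$. The point $x-2\pi\alpha^\vee$ lies strictly between $x$ and its Weyl conjugate $x-\alpha(x)\alpha^\vee$. It is therefore a shorter logarithm in $B$, a contradiction. $\Box$

\head{Lemma 3.} {\em Let $\Lambda$ be a discrete subgroup of rank $r$ in a normed space, with successive minima $\lambda_1,\dots,\lambda_r$. Let $n(t)$ be the number of its points of norm at most $t$. Then, for $s,t>0$,

(a) $n(s)\le(1+2s/t)^r\,n(t)$;

(b) $r^{-r}\le n(t)\big/\prod_{j\le r}\max(1,t/\lambda_j)\le6^r$.}

\head{Proof.} For (a), take a maximal $t$-separated set among the points counted by $n(s)$. It has at most $(1+2s/t)^r$ elements, each within $t$ of exactly $n(t)$ points of $\Lambda$.

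For the lower bound in (b), choose independent $v_j\in\Lambda$ of norms $\lambda_j$ and count the sums $\sum m_jv_j$ with integers $|m_j|\le t/(r\lambda_j)$. The upper bound follows from Henk's inequality $n(t)\le2^{r-1}\prod_j\lfloor 2t/\lambda_j+1\rfloor$, valid for $r\ge1$ \cite{Henk}. $\Box$

\section{NON-RIEMANNIAN VOLUME COMPARISON}

The upper estimate in (\ref{ball}) comes from the following inequality of Bishop--Gromov type.

\head{Proposition 4.} {\em If $B$ is an invariant body and $0<t<1$, then $V(tB)\ge t^dV(B)$.}

\medskip By approximation we may assume that the norm is regular. For $v\in\cX$, let $\sigma(v)$ be the point of least norm in $v+\cH$. It is characterized by $P\sigma(v)=v$ and $\nabla F(\sigma(v))\in\cX$. The map $\sigma$ is homogeneous of degree one, and it is smooth away from $0$ by the implicit function theorem. Put
$$\Phi(v)=q(e^{\sigma(v)}).$$
In the frame $e^{\sigma(v)}$ we have $d\Phi(v)=P\,E(\sigma(v))\,d\sigma(v)$. Since $d\sigma$ is bounded and $P\,d\sigma$ is the identity, $d\Phi(v)$ tends to the identity as $v\to0$. So $\Phi$ is of class $C^1$ on $\cX$. Let $J=\det d\Phi$.

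Call $v$ {\em minimal} if $\rho_M(o,\Phi(v))=\|v\|_\cX$. By Lemma 1 and (\ref{lip}), each point of $M$ is the image of a minimal vector. In particular $\Phi(PB)=q(\exp B)$.

\head{Lemma 5.} {\em (a) $|J|\le1$. If $|\sigma(v)|_{\ad}\le\tau<\pi$, then $J(v)\ge(\sin\tau/\tau)^d$.

(b) If $v$ is minimal and $0\le t\le1$, then $J(tv)\ge J(v)\ge0$.}

\head{Proof.} Fix $v\ne0$. Put $x=\sigma(v)$, $A=\ad x$ and $\xi=\nabla F(x)\in\cX$. Let $S$ be the Hessian of $F$ at $x$, and introduce the inner product $(y,z)=\langle Sy,z\rangle$. Differentiating $\nabla F(\Ad_gx)=\Ad_g\xi$ in $g$ gives $S[x,y]=[\xi,y]$. Consequently
\begin{equation}\label{skew}
[x,\xi]=0,\qquad (Ay,z)=\langle\xi,[y,z]\rangle .
\end{equation}
Thus $A$ is skew for $(\cdot,\cdot)$, and $(Ah,h')=0$ for $h,h'\in\cH$.

Differentiating $\nabla F(\sigma(v))\in\cX$ shows that the range $W$ of $d\sigma(v)$ is the $(\cdot,\cdot)$-orthogonal complement of $\cH$. Let $\Pi$ be the projection onto $W$ along $\cH$. Since $P=P\Pi$, since $P|_W$ is inverse to $d\sigma(v)$, and since $d\sigma(tv)=d\sigma(v)$ for $t>0$, we get
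$$J(tv)=f(t):=\det\big(\Pi E(tx)|_W\big).$$

(a) For $(\cdot,\cdot)$, the operator $E(x)$ is a contraction. Its symmetric part has eigenvalues $\sin a/a$, where $ia$ runs over the spectrum of $A$. So the singular values of $\Pi E(x)|_W$ are at most $1$, and they are at least $\sin\tau/\tau$ under the stated assumption. The determinant is then positive by continuity in $t$.

(b) The function $f$ is entire of exponential type, and $f(0)=1$. It is even, because $E(-tx)$ is the transpose of $E(tx)$. If $f(t)=0$, there is a nonzero $w$ in the complexification of $W$ such that
\begin{equation}\label{conj}
h=\int_0^te^{-sA}w\,ds
\end{equation}
lies in the complexification of $\cH$. Note that $Ah=w-e^{-tA}w$.

We first show that $t$ is real. For the Hermitian extension of $(\cdot,\cdot)$ we have $(w,h)=(Ah,h)=0$, and so $(w+e^{-tA}w,h)=0$. Write $w=\sum w_a$ with $Aw_a=iaw_a$. Taking imaginary parts yields
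$$\sum_a\frac{1-e^{2a\,{\rm Im}\,t}}{a}\,(w_a,w_a)=0,$$
where the coefficient for $a=0$ is $-2\,{\rm Im}\,t$. If ${\rm Im}\,t\neq0$, all the coefficients are nonzero and of the same sign, which is impossible.

Next we show that $t\notin(0,1)$ when $v$ is minimal. In that case the curve $e^{sx}$, $0\le s\le1$, minimizes energy among curves from $I$ to the coset $e^xH$. By (\ref{var}) and (\ref{skew}),
$$Q(y)=\int_0^1(y'+Ay,y')\,ds\ge0$$
for all Lipschitz $y$ with $y(0)=0$ and $y(1)\in\cH$. Suppose that $0<t<1$. Take $w$ real in (\ref{conj}), and let $y(s)=\int_0^{\min(s,t)}e^{-aA}w\,da$. On $(0,t)$ we have $y'+Ay=w$, so $Q(y)=(w,h)=0$. Hence $y$ minimizes $Q$, and $\int(y'+Ay,z')=0$ for all $z$ vanishing at the endpoints. So $y'+Ay$ is constant. But on $(t,1)$ it equals $Ah=w-e^{-tA}w\ne w$, a contradiction.

Finally, Hadamard's theorem, applied to $f$ as a function of $t^2$ of order at most $1/2$, gives $f(t)=\prod_k(1-t^2/t_k^2)$ with all $t_k\ge1$. Therefore $f$ is nonnegative and nonincreasing on $[0,1]$. $\Box$

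\head{Proof of Proposition 4.} Let $\Omega$ be the compact set of minimal vectors in $PB$. We claim that $\Phi$ is one-to-one on $t\Omega$. Suppose that $x,z\in\sigma(\Omega)$ and $q(e^{tx})=q(e^{tz})$. By minimality, the distance from $o$ to this point is $t\|x\|=t\|z\|$. Consider the curve equal to $e^{sz}$ for $s\le t$ and to $e^{(s-t)x}e^{tz}$ for $t\le s\le1$. It ends in $e^xH$ and has length $\|x\|$, so it is shortest. Lemma 1 forces $x=z$.

Now Lemma 5(b) and the area formula give
$$V(tB)\ge\int_{t\Omega}J=t^d\int_\Omega J(tv)\,dv\ge t^d\int_\Omega J\ge t^dV(B).\qquad\Box$$

\head{Theorem 6.} {\em Let $\omega_d=\min\{2^d,\,2+e\,d\log(2d+2)\}$. For every $G$, $H$ and invariant norm,
\begin{equation}\label{NV}
\frac{\vol M}{V(\eps B)}\le N(M,\eps)\le\omega_d\,\frac{\vol M}{V(\eps B)}.
\end{equation}
In particular, $N(M,\eps)\le\omega_d(D/\eps)^d$ for $0<\eps\le D$.}

\head{Proof.} Put $\mu=V(\eps B)/\vol M$. The lower bound is clear. For $0<\delta\le1$, a maximal $\delta\eps$-separated set $Z$ has at most $(2/\delta)^d/\mu$ points, by Proposition 4. The choice $\delta=1$ gives the bound $2^d/\mu$.

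For the other bound we use Rogers' random covering \cite{Rogers}. Let $\delta=1/(d+1)$, and pick $m=\lceil e\,d\log(2d+2)/\mu\rceil$ independent uniform points of $M$. A ball of radius $(1-\delta)\eps$ has normalized measure at least $\mu/e$. So the expected number of points of $Z$ farther than $(1-\delta)\eps$ from all the chosen points is at most $|Z|e^{-m\mu/e}\le1/\mu$. These points of $Z$, together with the chosen ones, form an $\eps$-net.

The last assertion follows from $V(DB)=\vol M$ and Proposition 4. $\Box$

\head{Remark.} Since $\omega_d^{1/d}\to1$, the upper estimate in (\ref{ball}) holds with $C=1+o(1)$ as $d\to\infty$. This is optimal in the class considered: the torus ${\bf T}^d$ with the maximum norm has $N\ge(D/\eps)^d$.

\section{THE LATTICE OF A SUBGROUP}

Near the identity, $H$ may consist of many sheets. We show that they are indexed by a lattice, in a neighbourhood whose size does not depend on $G$. Let $\Lambda$ be the additive subgroup of $\cX$ generated by
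$$\{Px:\ |x|_{\ad}\le1/2,\ e^x\in H\}.$$
It does not depend on the norm.

\head{Lemma 7.} {\em The group $\Lambda$ is discrete. Its elements commute with each other and with $\cH$. If $|x|_{\ad}\le1/2$, then $e^x\in H$ if and only if $Px\in\Lambda$.}

\head{Proof.} We recall Frobenius' observation (cf. \cite{FKL}): {\em in a finite unitary group, two elements $a,b$ at operator distance less than $1/2$ from $I$ commute.} Indeed, put $b_0=b$ and $b_{i+1}=ab_ia^{-1}b_i^{-1}$. Then $\|b_{i+1}-I\|_\infty\le2\|a-I\|_\infty\|b_i-I\|_\infty$, so $b_i=I$ eventually. If $b_{i+2}=I$, then $a$ commutes with $b_iab_i^{-1}$. If these two were different, they would have a common eigenvector $w$ with different eigenvalues. Then $b_i^{-1}w\perp w$, contrary to $\|b_i-I\|_\infty<1/2$. So $b_{i+1}=I$, and by descent $b_1=I$.

Let ${\cal C}=\{y\in\cX:[y,\cH]=0\}$. This is a subalgebra, invariant under $\Ad H$. The identity component of $H$ acts trivially on it, so $\Ad H|_{\cal C}$ is a finite group.

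Suppose that $|x|_{\ad}\le1/2$ and $e^x\in H$. Then $\ad x$ is a polynomial in $e^{\ad x}$, so it preserves $\cH$. For $y=Px$ this gives $[y,\cH]\subset\cH\cap\cX=0$. Thus $y\in{\cal C}$ and $e^y=e^xe^{y-x}\in H$. On ${\cal C}$ we have $\ad y=\ad x$, so $e^{\ad y}|_{\cal C}$ is within $2\sin(1/4)<1/2$ of the identity.

If $y,y'$ are two such generators of $\Lambda$, the operators $e^{\ad y}$ and $e^{\ad y'}$ therefore commute on ${\cal C}$, and so do their logarithms. Thus $z=[y,y']$ is central in ${\cal C}$, and $\langle z,z\rangle=\langle y,[y',z]\rangle=0$. It follows that $\Lambda$ spans an abelian subalgebra of ${\cal C}$ and that $\exp(\Lambda+\cH)\subset H$. This proves the last assertion. Finally, a sufficiently small $y$ with $e^y\in H$ belongs to $\cH$, so $\Lambda$ is discrete. $\Box$

\medskip Let $r$ be the rank of $\Lambda$, and write $\nu(B)=|\Lambda\cap PB|$.

\head{Theorem 8.} {\em Let $G$ be a compact connected Lie group, $H$ a proper closed subgroup, and $\|\cdot\|$ an invariant norm. For $\eps>0$ put
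$$B_\eps=\{x\in\cG:\|x\|\le\eps,\ |x|_{\ad}\le1/5\},\qquad T(\eps)=\vol M\cdot\frac{\nu(B_\eps)}{\vol PB_\eps}.$$
Then $\,300^{-d}\,T(\eps)\le N(M,\eps)\le11^d\,T(\eps)$.}

\head{Remark.} Since $N(M,D)=1$, we also have $N(M,\eps)\approx T(\eps)/T(D)$. This ratio involves only volumes of convex bodies in $\cX$ and the numbers of lattice points in them.

\medskip The theorem rests on a sharper estimate for small balls.

\head{Proposition 9.} {\em Let $B$ be an invariant body on which $|x|_{\ad}\le\tau\le1/5$. Then
$$5^{-r}\Big(\frac{\sin\tau}{\tau}\Big)^d\le\frac{V(B)\,\nu(B)}{\vol PB}\le\Big(\frac{9d}{r}\Big)^r,$$
where the right side is $1$ if $r=0$.}

\head{Proof.} If $B_j$ decreases to $B$, then $V(B_j)$, $\nu(B_j)$ and $\vol PB_j$ converge to the corresponding quantities for $B$. So it suffices to treat regular norms, allowing $\tau\le1/4$. By Lemma 5(a), $\Phi$ is then a local diffeomorphism at every point of $2PB$.

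For $p\in M$ and $s\le2$, let $m(p,s)$ be the number of $v\in sPB$ with $\Phi(v)=p$. By Lemma 7,
$$m(o,s)=\nu(sB).$$
We claim that
\begin{equation}\label{cgt}
m(p,s)\le m(p',s+s')\quad\mbox{if }\rho_M(p,p')\le s'\mbox{ and }s+s'\le2 .
\end{equation}
Join $p$ to $p'$ by a path $q(ge^{tz})$, $0\le t\le1$, with $\|z\|\le s'$. Lift it through $\Phi$ to a path $v(t)$ starting at a preimage of $p$ in $sPB$. In the frame $e^{\sigma(v(t))}$, the velocity of the path in $M$ is $P\Ad_hz$ for some $h=h(t)\in H$.

Where $v\ne0$, put $x=\sigma(v)$ and $\zeta=\nabla F(x)/\|x\|$. Then $\zeta$ belongs to $\cX$ and has dual norm $1$. By (\ref{skew}) it is fixed by $e^{a\ad x}$ for all $a$. Hence
$$\frac{d}{dt}\|v\|_\cX=\langle\zeta,d\sigma(v)v'\rangle=\langle\zeta,PE(x)\,d\sigma(v)v'\rangle=\langle\zeta,\Ad_hz\rangle\le s'.$$
The lift thus stays in the compact set $(s+s')PB$, and so it extends to $t=1$. Lifts with different starting points have different endpoints. This proves (\ref{cgt}).

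For $p\in q(\exp B)$ and $0<\delta\le1$, (\ref{cgt}) gives $m(p,1)\le\nu(2B)$ and $m(p,1+\delta)\ge\nu(\delta B)$. By the area formula and Lemma 5(a),
\begin{gather*}
\Big(\frac{\sin\tau}\tau\Big)^d\vol PB\le\int_{PB}J\le V(B)\,\nu(2B),\\
V(B)\,\nu(\delta B)\le\int_{(1+\delta)PB}J\le(1+\delta)^d\vol PB .
\end{gather*}
Lemma 3(a) gives $\nu(2B)\le5^r\nu(B)$ and $\nu(B)\le(1+2/\delta)^r\nu(\delta B)$. It remains to take $\delta=r/d$, or to let $\delta\to0$ if $r=0$. $\Box$

\head{Proof of Theorem 8.} By Lemma 2, $\exp\eps B\subset\exp(10\pi B_\eps)$. So Proposition 4, applied to the body $10\pi B_\eps$, gives
$$V(B_\eps)\le V(\eps B)\le(10\pi)^dV(B_\eps).$$
Apply Proposition 9 to $B_\eps$, noting that $r\le d$ and $(9d/r)^r\le9^d$. Then use (\ref{NV}) with $\omega_d\le2^d$. The resulting constants are $90\pi<300$ and $2/\sin(1/5)<11$. $\Box$

\section{UNITARY AND ORTHOGONAL GROUPS}

From now on $G=U(n)$ or $SO(n)$, and $\langle x,y\rangle={\rm Re\,tr}\,x^*y$. The norm $\|\cdot\|$ is unitarily invariant, that is, a symmetric norm of the singular values $s_1\ge\dots\ge s_n$. Let $\phi(j)$ be the norm of an orthogonal projection of rank $j$. Recall that $\phi(j)$ is nondecreasing and $\phi(j)/j$ is nonincreasing.

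Let $K$ be the unit ball of the operator norm $\|\cdot\|_\infty$ in $\cG$. We have $|x|_{\ad}\le2\|x\|_\infty$ and $\exp\pi K=G$. The numbers $\theta_1\le\dots\le\theta_d$ were defined in the introduction.

If $H$ contains the commutator subgroup $[G,G]$, then $M$ is a circle or a point, and there is nothing to prove. We exclude this case.

\head{Theorem 10.} {\em Let $H$ be a closed subgroup of $G=U(n)$ or $SO(n)$ not containing $[G,G]$.

(a) For every unitarily invariant norm and every $\eps>0$,
$$N(M,\eps)\approx\prod_{j=1}^d\max(1,\theta_jD/\eps).$$
At most $6\sqrt d$ of the $\theta_j$ are smaller than $1/4$.

(b) $c\,\phi(\lceil d/n\rceil)\le D\le C\,\phi(\lceil d/n\rceil)$.

(c) For the operator norm and $0<\eps\le1/10$, with a universal implied constant,
$$\log N(M,\eps)=\log\frac{\vol M}{\vol PK}-\sum_{j=1}^d\log\min(\eps,\theta_j)+O\big(d\eps^2+\sqrt d\log(d+1)\big).$$}

\head{Remarks.} (i) Lemma 1 gives $\|u-v\|\le\rho(u,v)\le\frac\pi2\|u-v\|$. So (a) and (b) also hold for the quotient of the extrinsic metric.

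(ii) Part (c) determines $N(M,\eps)^{1/d}$ up to a factor that tends to $1$ as $\eps\to0$ and $d\to\infty$, uniformly in $H$. We make no such claim for fixed $\eps$.

\medskip The proof uses two lemmas. The first says that when $M$ has small dimension, all its tangent vectors have small rank. Put
$$k=\min\{n,\lfloor24d/n\rfloor\}.$$

\head{Lemma 11.} {\em Every $\xi\in\cX$ can be written as $i\lambda I+\xi'$ with $\xi'\in\cG$ and $\rank\xi'\le k$, where $\lambda=0$ if $G=SO(n)$. Moreover, $k\ge1$, $nk\le24d$, and $r\le\min\{d-1,6\sqrt d\}$.}

\head{Proof.} Since $[\xi,\cH]\subset\cX$ and $\dim[\xi,\cX]\le d$, the operator $\ad\xi$ has rank at most $2d$.

For $U(n)$ this rank is $n^2-\sum m_i^2\ge n(n-\max m_i)$, where the $m_i$ are the multiplicities of the eigenvalues of $\xi$. So $n-\max m_i\le2d/n$.

For $SO(n)$ we have $n\ge3$. If $\rank\xi=s$, the centralizer of $\xi$ has dimension at most $\binom{n-s}2+s^2/4$. Hence
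$$2d\ge s(n-s)+\binom s2-\frac{s^2}4\ge\frac{s(n-2)}4\ge\frac{sn}{12}.$$
This proves the first assertion. Since $H\not\supset[G,G]$, the space $\cX$ is not central, so $k\ge1$.

The span of $\Lambda$ is simultaneously diagonalizable over ${\bf C}$, by Lemma 7. The diagonal entries are linear functionals on it which separate points. A generic element gives different values to different functionals, and it has at most $k+1$ distinct eigenvalues. So $r\le k+1\le\sqrt{24d}+1\le6\sqrt d$. If $r=d$, Lemma 7 would make $\cX$ central. $\Box$

\medskip The second lemma reduces all norms to the operator norm.

\head{Lemma 12.} {\em If $\phi(k)=1$, then $V(\eps B)\approx V(\eps K)$ for all $\eps>0$, and $D\le5\pi$.}

\head{Proof.} We first cover $B$ by $C^{nk}$ translates of $6K$. The dyadic argument is of a standard kind; cf. \cite{HPV} for Schatten norms. If $x\in B$, then $s_j(x)\le1/\phi(j)\le\max(1,k/j)$. Grouping the singular values according to $k2^{-i-1}<j\le k2^{-i}$, we write
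$$x=x'+\sum_{0\le i\le\log_2k}x_i,\qquad\|x'\|_\infty\le1,\qquad x_i=2^{i+1}a_ib_i^*,$$
where $a_i,b_i$ are contractions of size $n\times\lfloor k2^{-i}\rfloor$. Replace $a_i$ and $b_i$ by points of a $2^{-2i-2}$-net in the set of such contractions. This changes $x_i$ by at most $2^{-i}$ in operator norm. The number of choices is at most
$$\prod_{i\ge0}(1+2^{2i+3})^{4nk2^{-i}}\le C^{nk}.$$
We get a cover of $B$ by operator norm balls of radius $3$, and moving the centres into $\cG$ at most doubles the radius. By (\ref{lip}) and Proposition 4,
$$V(\eps B)\le C^{nk}\,V(6\eps K)\le C^{24d}\,6^d\,V(\eps K).$$

For the converse, let $K_0$ be the set of traceless elements of $K$. We claim that
\begin{equation}\label{incl}
PK_0\subset2PB .
\end{equation}
If $k>n/2$, then $\phi(n)\le2$ and $K\subset2B$. Otherwise we compare support functions at $\xi=i\lambda I+\xi'\in\cX$, decomposed as in Lemma 11. That of $K_0$ is at most the trace norm $\|\xi'\|_1$. Let $u\in\cG$ be the partial isometry in the polar decomposition of $\xi'$. In the real case $u$ is traceless. In the complex case we make it so by adding a copy of $-u$ acting within $\ker\xi'$, which has dimension at least $k$. In both cases $\|u\|\le\phi(2k)\le2$ and $\langle u,\xi\rangle=\langle u,\xi'\rangle=\|\xi'\|_1$. This proves (\ref{incl}).

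For $SO(n)$ we have $K_0=K$. So (\ref{incl}) and (\ref{lip}) give $V(\eps K)\le V(2\eps B)\le2^dV(\eps B)$ and $D\le2\pi$.

For $U(n)$, note that $\|iI/n\|\le\phi(1)\le1$. Each $x\in K$ has the form $x_0+i\lambda I$ with $x_0\in2K_0$ and $|\lambda|\le1$. Choose an integer $j\in[-n,n]$ with $|\lambda-j/n|\le1/n$. Then $\|P(x-ijI/n)\|_\cX\le5$, and (\ref{lip}) shows that $q(e^{\eps x})\in e^{i\eps j/n}q(\exp5\eps B)$. Hence
$$V(\eps K)\le(2n+1)\,5^d\,V(\eps B),$$
and $n\le24d$ by Lemma 11.

Finally, every unitary is $e^{i\lambda}e^y$ with $|\lambda|\le\pi/n$ and $y$ traceless. By Lemma 2, applied to $SU(n)$, we may assume $|y|_{\ad}\le2\pi$, so that $y\in2\pi K_0$. Now (\ref{incl}) and (\ref{lip}) give $D\le4\pi+\pi$. $\Box$

\head{Proof of Theorem 10.} Let $\lambda_j$ be the successive minima of $\Lambda$ with respect to $PK$, with $\lambda_j=\infty$ for $j>r$. For $t\le1/4$, Lemma 7 shows that $\Lambda\cap tPK=\{Px:x\in tK,\ e^x\in H\}$. Therefore
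\begin{equation}\label{minima}
\min(\theta_j,1/4)=\min(\lambda_j,1/4).
\end{equation}
In particular, at most $r\le6\sqrt d$ of the $\theta_j$ are below $1/4$.

For $t\le1/10$, apply Proposition 9 to $tK$ with $\tau=2t$, and estimate $\nu(tK)$ by Lemma 3(b). The result is
$$\log V(tK)=\log\vol PK+\sum_{j=1}^d\log\min(t,\theta_j)+O\big(dt^2+\sqrt d\log(d+1)\big).$$
Together with (\ref{NV}), this is (c). It also gives
\begin{equation}\label{VK}
V(tK)\approx\vol PK\cdot\prod_{j=1}^d\min(t,\theta_j)
\end{equation}
for $t\le1/10$. As $t$ increases beyond $1/10$, each side grows by a factor of at most $(10\pi)^d$. For the left side this follows from $V(\pi K)=\vol M$ and Proposition 4. So (\ref{VK}) holds for all $t>0$.

Now take any unitarily invariant norm, scaled so that $\phi(k)=1$. By (\ref{NV}), Lemma 12 and (\ref{VK}),
\begin{equation}\label{last}
N(M,\eps)\approx\frac{V(\pi K)}{V(\eps K)}\approx\prod_{j=1}^d\max(1,\theta_j/\eps).
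\end{equation}
The product is at least $(4\eps)^{-(d-r)}$, and Lemma 11 implies $d-r\ge d/144$. So $N(M,\eps)>1$ when $\eps$ is a sufficiently small universal constant. With Lemma 12 we obtain $c\le D\le5\pi$.

We may thus replace $\theta_j$ by $\theta_jD$ in (\ref{last}). This is (a), which is invariant under scaling of the norm. Part (b) follows because $\lceil d/n\rceil\le k\le24\lceil d/n\rceil$. $\Box$

\section{SPECIAL CASES AND EXAMPLES}

We keep the assumptions of Theorem 10 and return to the estimate (\ref{ball}).

\head{Corollary 13.} {\em For every unitarily invariant norm, the best constant in the lower estimate of (\ref{ball}) is equivalent, up to universal factors, to $(\theta_1\cdots\theta_d)^{1/d}$. In particular, (\ref{ball}) holds with universal constants in each of the following cases:

(a) $\theta_1\ge e^{-\sqrt d}$;

(b) $H$ is the intersection of $G$ with a unital $*$-algebra of matrices;

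(c) $H$ contains a maximal torus of $G$;

(d) $H$ is connected and semisimple.}

\head{Proof.} By Theorem 10, the quantity $(\eps/D)N(M,\eps)^{1/d}$ is equivalent to $\prod_j\max(\eps/D,\theta_j)^{1/d}$. The infimum of the latter over $\eps$ is the geometric mean of the $\theta_j$.

In case (a), $\prod\theta_j\ge4^{-d}e^{-6d}$. In case (b), if $\|x\|_\infty<\pi$ and $e^x\in H$, then $x$ is a real polynomial in $e^x$. So $x\in\cH$, and all the $\theta_j$ equal $\pi$. In case (c), no nonzero element of $\cX$ commutes with $\cH$. So $r=0$, and all the $\theta_j$ are at least $1/4$.

In case (d), let $y\in\Lambda\cap\frac14PK$, say $y+h\in\frac14K$ with $h\in\cH$. Averaging over $\Ad H$ fixes $y$ and annihilates $h$, so $y\in\frac14K$. The exponential map is one-to-one there, and $e^y$ lies in the centre of $H$. The centre of a compact connected semisimple group of rank $\ell$ has at most $2^\ell$ elements, and here $\ell\le n\le24d$. So $\nu(\frac14K)\le C^d$. Lemma 3(b) and (\ref{minima}) now give $\prod\theta_j\ge c^d$. $\Box$

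\head{Remarks.} (i) Case (b) contains the block-diagonal and tensor-factor subgroups of \cite[Corollary 12]{Sz}, now for all unitarily invariant norms.

(ii) The subgroup $\{1\}\times SU(n-1)$ of $U(n)$ is the example in \cite[\S5]{Sz} for which $\theta(M)$ and $D$ differ by a factor of order $n$. By (d), it nevertheless satisfies (\ref{ball}) in the whole range of $\eps$.

(iii) The lower estimate in (\ref{ball}) does fail for some connected subgroups. Let $H=\{{\rm diag}(z,z^m):|z|=1\}\subset U(2)$ with $m\ge2$. The matrix $x=i\,{\rm diag}(a,b)$ has $e^x\in H$ exactly when $ma-b\in2\pi{\bf Z}$. So $\theta_1=2\pi/(m+1)$, while $r\le1$. In the operator norm, $N(M,\eps)$ is therefore of order $\eps^{-2}\max(1,1/(m\eps))$ for $\eps\le1$, uniformly in $m$.

(iv) Let $H\subset U(n)$ consist of the diagonal matrices whose $j$th entry is an $m_j$th root of unity, where $m_1\ge\dots\ge m_n\ge2$. Then $d=n^2$ and $\theta_j=2\pi/m_j$ for $j\le n$. So $\sqrt d$ is the right order for the number of short sides in (\ref{box}), and these sides can be prescribed independently, up to constant factors.

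\end{document}
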